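# Galois-fixed height zero characters detect cyclic defect groups at the primes 2 and 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rizo, Schaeffer Fry and Vallejo characterized cyclic Sylow 2- and 3-subgroups by counting Galois-fixed height zero characters in the principal block. They conjectured the same characterization for arbitrary blocks. We prove this conjecture, and for $p=2$ a stronger congruence modulo 4.

## 1. Introduction

Fix a prime $p$. Let $\sigma$ be the Galois automorphism that fixes $p'$-roots of unity and raises $p$-power roots of unity to the power $p+1$. For a $p$-block $B$ of a finite group $G$, let $\mathrm{Irr}_0(B)$ be its set of height zero characters, and put
$$k_0(B)=|\mathrm{Irr}_0(B)|,\qquad \kappa(B)=|\mathrm{Irr}_0(B)^\sigma|.$$

**Previous results.** Let $p\in\{2,3\}$ and let $B$ have defect group $D\ne1$. Rizo, Schaeffer Fry and Vallejo [RSV, Conjecture B] conjectured that $\kappa(B)=p$ if and only if $D$ is cyclic. They deduced the "if" part from work of Navarro. They proved the converse for principal blocks, which is their main theorem, and for normal $D$.

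Later work treats 2-generated Sylow subgroups, again through the principal block: see [NRSV] for $p=2$ and [KMRS] for one implication when $p=3$. Ruhstorfer and Schaeffer Fry [RS] proved the block-free Isaacs–Navarro Galois conjecture. Conjecture B of [RSV] would follow from the Alperin–McKay–Navarro conjecture, for which Chen [Ch] has given a reduction theorem. To my knowledge both of these conjectures have remained open for $p=2$ and for $p=3$.

**New results.**

**Theorem A.** *Let $p\in\{2,3\}$, and let $B$ be any $p$-block of a finite group, with defect group $D\neq1$. Then $\kappa(B)=p$ if and only if $D$ is cyclic.*

**Theorem B.** *Every 2-block $B$ with defect group $D$ satisfies $\kappa(B)\equiv|D:\Phi(D)|\pmod 4$.*

**Corollary C.** *A 3-block has exactly three height zero characters if and only if its defect groups have order 3.*

For principal blocks, Corollary C is due to Navarro, Sambale and Tiep [NST].

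Theorem B is proved by computing the discriminant of a source algebra in two ways. For $p=3$ we reduce to quasisimple groups by counting modulo 3, which avoids constructing Galois-equivariant bijections.

**Main quoted results.** Here $l(B)$ is the number of irreducible Brauer characters, and $B'$ is the Brauer correspondent of $B$ in $N_G(D)$.

* **(Q1)** [RSV, §1 and Theorem C]. Let $p\le3$ and $D\ne1$. Then $p\mid\kappa(B)$. If $D$ is cyclic then $\kappa(B)=p$, and the converse holds if $D\trianglelefteq G$. If $S$ is simple with noncyclic Sylow 3-subgroups, then $\mathrm{Aut}(S)$ has at least four orbits on the $\sigma$-fixed height zero characters of the principal 3-block.
* **(Q2)** [KM, Theorem 1.1]. If $D$ is abelian, then $\mathrm{Irr}(B)=\mathrm{Irr}_0(B)$.
* **(Q3)** [Ru]. For $p=2$, $k_0(B)=k_0(B')$.
* **(Q4)** [NRTV, Theorem A]. If $\chi$ has 2-height zero and conductor $2^am$ with $m$ odd, then $\mathbb Q(\zeta_{2^a})\subseteq\mathbb Q(\zeta_m,\chi)$.
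* **(Q5)** [OAI]. The blockwise Alperin weight conjecture holds. We need only that $l(B)=l(B')$ for 3-blocks with abelian defect groups.
* **(Q6)** [RS, Theorem A]. For $P\in\mathrm{Syl}_p(G)$, the groups $G$ and $N_G(P)$ have equally many $\sigma$-fixed irreducible characters of $p'$-degree.
* **(Q7)** [CS]. There is an $\mathrm{Aut}(G)_P$-equivariant bijection $\mathrm{Irr}_{p'}(G)\to\mathrm{Irr}_{p'}(N_G(P))$ preserving the underlying character of $Z(G)$.

Results (Q5) and (Q6) come from recent preprints. Each is used once, in §6, and neither is needed for $p=2$. The only role of (Q5) is to exclude abelian defect groups in a minimal counterexample. Other quoted results are stated where they are used. For standard block theory see [Na] and [Li].

## 2. General lemmas

Let $\mathcal O$ be the ring of Witt vectors of $\overline{\mathbb F}_p$, let $K$ be its fraction field, and let $\mathfrak p$ be the maximal ideal of the valuation ring of $\overline K$. We regard blocks as $\mathcal O$-algebras.

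The automorphism $\sigma$ is induced by an element of $\mathrm{Gal}(\overline K/K)$. Hence it fixes all blocks and projective characters, and $\kappa$ is invariant under Morita equivalence over $\mathcal O$. Its orbits on characters have $p$-power length. If $N\trianglelefteq G$ has $p'$-index and $\chi\in\mathrm{Irr}(G)$ lies over $\theta\in\mathrm{Irr}(N)$, then $\chi$ and $\theta$ have the same height, and one is $\sigma$-fixed if and only if the other is [NT, Lemma 5.1].

Let $i\in B^D$ be a source idempotent. For $\chi\in\mathbb Z\mathrm{Irr}(B)$ put $d(\chi)=\chi(1)/|G:D|_p$. For $Q\le D$, let $i_Q\in\mathcal OC_G(Q)$ be an idempotent lifting $\mathrm{Br}_Q(i)$. It lies in a single block of $C_G(Q)$. The first lemma is well known.

**Lemma 2.1.** *There is an integer $c$ prime to $p$ such that $\chi(i_Q)\equiv\chi(i)\equiv c\,d(\chi)\pmod p$ for all $\chi\in\mathbb Z\mathrm{Irr}(B)$ and $Q\le D$.*

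*Proof.* Modulo $p$, the element $i-i_Q$ is a sum of relative traces from proper subgroups of $Q$. This gives the first congruence.

Since $1_B\in\mathrm{Tr}_D^G(B^DiB^D)$, there is $x\in iB^Di$ with $\chi(1)=|G:D|\chi(x)$ for all $\chi$. The ring $iB^Di$ is local, so $\chi(x)\equiv a\chi(i)\pmod{\mathfrak p}$ for a fixed $a\in\mathcal O$. As height zero characters exist, $a$ is a unit. ∎

The next lemma is the block version of an argument in [RSV, §2].

**Lemma 2.2.** *Let $DC_G(D)\le H\le G$, and let $\beta$ be a block of $H$ with defect group $D$ and $\beta^G=B$. Then every $\psi\in\mathrm{Irr}_0(\beta)^\sigma$ lies under a member of $\mathrm{Irr}_0(B)^\sigma$. So does every $\lambda\in\mathrm{Irr}(D/\Phi(D))$. In particular $\kappa(B)>0$.*

*Proof.* The $B$-part of $\psi^G$ is $\sigma$-invariant, and its degree has $p$-part $|G:D|_p$ [Na, 6.4]. So it has a $\sigma$-fixed constituent of height zero. For the statement on $\lambda$, take $H=DC_G(D)$ and the character $\psi=\theta_\lambda$ of [Na, 9.12]. ∎

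For $p=3$ we repeatedly use that an integer prime to 3 has square $1$ modulo 3.

**Lemma 2.3.** *Let $p=3$ and $N\trianglelefteq G$. Let $\Theta$ be a $G$-stable set of irreducible characters in the blocks of $N$ covered by $B$.*

(a) *If $D\not\le N$ and $\Theta$ is $\sigma$-stable, then $3$ divides $|\mathrm{Irr}_0(B\mid\Theta)^\sigma|$.*

(b) *Suppose that $3\nmid|G:N|$, that $3\mid|\Theta|$, and that all members of $\Theta$ have height zero. Then $3$ divides $|\mathrm{Irr}(B\mid\Theta)|$.*

*Proof.* Let $\pi:\mathcal OG\to\mathcal ON$ be truncation, and let $e_\Theta$ be the sum of the central idempotents of the members of $\Theta$. For $x\in B$, the elements $e_\Theta x$ and $e_\Theta\pi(x)$ have the same coefficient of $1$. Thus
$$\sum_{\chi\in\mathrm{Irr}(B\mid\Theta)}\chi(1)\chi(x)=|G:N|\sum_{\theta\in\Theta}\theta(1)\theta(\pi(x)).$$

(a) Take $x=i$. The right side is divisible by $|G:D\cap N|_3$, hence by $3|G:D|_3$. By Lemma 2.1, $3$ divides $|\mathrm{Irr}_0(B\mid\Theta)|$. Now pass to $\sigma$-fixed points.

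(b) Take $x=1_B$. Since $\pi(1_B)$ is $G$-invariant, the central character value $\theta(\pi(1_B))/\theta(1)$ is independent of $\theta\in\Theta$ modulo $\mathfrak p$. Divide the identity by $|G:D|_3^2$ and reduce modulo $\mathfrak p$. ∎

**Lemma 2.4.** *Let $B$ be a non-nilpotent 3-block with focal subgroup $D_0\le D$. Then $3|D:D_0\Phi(D)|$ divides $\kappa(B)$.*

*Proof.* The group $\Lambda=\mathrm{Irr}(D/D_0)$ acts on $\mathrm{Irr}_0(B)$ by the Broué–Puig construction. This action preserves degrees, is compatible with $\sigma$, and satisfies $(\lambda*\chi)(ui)=\lambda(u)\chi(ui)$ for $u\in D$. Transfer along a characteristic biset of the fusion system [BLO, Proposition 5.5] gives a retraction $\rho:\mathrm{Irr}(D/D')\to\Lambda$.

Let $V$ afford $\chi\in\mathrm{Irr}_0(B)$. The $D$-module $iV$ has dimension $\chi(i)$ prime to 3. So there is a unique $\delta(\chi)\in\Lambda$ with
$$\delta(\chi)^{\chi(i)}=\rho(\det iV).$$
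Then $\delta(\lambda*\chi)=\lambda\delta(\chi)$ and $\delta(\chi^\sigma)=\delta(\chi)^\sigma$. Putting $T=\delta^{-1}(1)$, we obtain a $\sigma$-equivariant bijection $\Lambda\times T\to\mathrm{Irr}_0(B)$.

By [KLN, Theorem 1.1], the 3-part of $\sum_{\chi\in\mathrm{Irr}_0(B)}d(\chi)^2$ equals $|\Lambda|$ only if $B$ is nilpotent. Hence $3\mid|T|$, and so $3\mid|T^\sigma|$. Finally, $|\Lambda^\sigma|=|D:D_0\Phi(D)|$. ∎

## 3. The prime 2

Let $p=2$. Theorem B is clear if $|D|\le2$, so assume $|D|\ge4$.

Write $x\sim y$ if $x/y$ is a square in $K^\times$. Every element of $1+4\mathcal O$ is a square, by Hensel's lemma applied to $X^2+X-a$. The element $-1$ is not a square. Thus $n\sim(-1)^{(n-1)/2}$ for odd integers $n$.

Let $\mathcal A=i\mathcal OGi$ and $n_\chi=\chi(i)$. By Lemma 2.1, $n_\chi$ is odd exactly when $\chi$ has height zero. Let $m(B)$ be the number of $\chi\in\mathrm{Irr}(B)$ with $n_\chi\equiv2\pmod4$. The rank $\sum n_\chi^2$ of the source algebra $\mathcal A$ is an odd multiple of $|D|$, so
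$$|D|\equiv k_0(B)+4m(B)\pmod 8.\tag{3.1}$$
In particular $4\mid k_0(B)$.

By (Q4), each $\chi\in\mathrm{Irr}_0(B)$ has $K(\chi)=K(\zeta_{2^a})$ for some $a\ge1$. It has $2^{a-1}$ conjugates over $K$, and it is $\sigma$-fixed exactly when $a=1$. Let $r(B)$ be the number of Galois orbits with $a=2$. Then
$$\kappa(B)\equiv k_0(B)-2r(B)\equiv 2r(B)\pmod4.\tag{3.2}$$

Let $\tau(x)$ be the coefficient of $1$ in $x\in\mathcal OG$. The symmetric form $(x,y)=\tau(xy)$ is unimodular on $\mathcal A$. Let $\Delta(B)$ be its determinant, up to squares.

**Lemma 3.1.** $\Delta(B)\sim(-1)^{m(B)+r(B)}$.

*Proof.* Finite extensions of $K$ have trivial Brauer group. So $K\otimes\mathcal A$ is the product of the algebras $M_{n_\chi}(K(\chi))$, one for each Galois orbit. On such a factor, $\tau=\frac{\chi(1)}{|G|}\mathrm{Tr}_{K(\chi)/K}\circ\mathrm{tr}$. With $n=n_\chi$, the factor has determinant
$$\mathrm{disc}(K(\chi)/K)^{n^2}\Big((\chi(1)/|G|)^{n^2}(-1)^{n(n-1)/2}\Big)^{[K(\chi):K]}.$$

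The discriminant of $K(\zeta_{2^a})/K$ is $-4$ for $a=2$, and a square otherwise. Since $k_0(B)$ is even, multiplying over the orbits gives
$$\Delta(B)\sim(-1)^{m(B)+r(B)}\prod_{\chi\in\mathrm{Irr}_0(B)}d(\chi)n_\chi.$$

The module $\mathcal OGi$ is projective, so $|D|$ divides $\sum_{\chi\in\mathrm{Irr}(B)}d(\chi)n_\chi$. The terms of positive height are divisible by 4. Hence the odd factors in the displayed product have sum $0$ modulo 4. Their number is also $0$ modulo 4, so their product is $1$ modulo 4. ∎

**Lemma 3.2.** $\Delta(B)\sim\Delta(\mathcal OD)$.

*Proof.* We adapt the classical use of characteristic vectors. Call an element $w$ of a unimodular $\mathcal O$-lattice *characteristic* if $(x,x)\equiv(w,x)^2\pmod2$ for all $x$. Such a $w$ is unique modulo 2, so $(w,w)$ is determined modulo 4. For a lattice of rank $n$ we have, up to the square of a unit,
$$\det\equiv1+(w,w)-n\pmod4.\tag{3.3}$$
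Indeed, after adding an orthogonal summand $\langle1\rangle$, the lattice has an orthogonal basis $v_j$. Rescale so that $a_j=(v_j,v_j)\equiv1\pmod2$. Then $w=\sum v_j$ is characteristic, and $\prod a_j\equiv1+\sum(a_j-1)\pmod4$.

Since 4 divides the rank of $\mathcal A$, it suffices to show that $(w,w)$ modulo 4 depends only on $D$.

For $H\le G$, let $\iota_H$ be the sum of the $g\in H$ with $g^2=1$. Pairing $g$ with $g^{-1}$ shows that $\iota_H$ is characteristic in $\mathcal OH$. So $w=\iota_Gi=\sum w_gg$ is characteristic in $\mathcal A$. Put
$$f(Q)=\sum_{g\in C_G(Q)}w_gw_{g^{-1}}.$$
The coefficients $w_g$ are constant on orbits of $D$ under conjugation. Discarding orbits of length at least 4 gives
$$(w,w)\equiv f(D)+\sum_{|D:Q|=2}\big(f(Q)-f(D)\big)\pmod4.\tag{3.4}$$

Fix $Q$ with $|D:Q|\le2$. The Brauer map is multiplicative, so the truncation of $w$ to $C_G(Q)$ is congruent modulo 2 to $w_Q=\iota_{C_G(Q)}i_Q$. Thus $f(Q)\equiv(w_Q,w_Q)\pmod4$. The element $w_Q$ is characteristic in $\mathcal A_Q=i_Q\mathcal OC_G(Q)i_Q$.

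As $Q\trianglelefteq D$, the block containing $i_Q$ has defect group $C=C_D(Q)$. The subgroup $Z(Q)$ is central in $C_G(Q)$ and has index at most 2 in $C$. So $C$ is abelian and the inertial quotient is trivial. Hence the block is nilpotent.

By Puig's theorem on nilpotent blocks, $\mathcal A_Q\cong M_h(\mathcal OC)$, and $h$ is odd by Lemma 2.1. All irreducible characters of this block have the same degree. Therefore $\tau$ corresponds to $u\,\tau_C\circ\mathrm{tr}$, where $u\in\mathbb Z_2^\times$ and $\tau_C$ is the coefficient of $1$ on $\mathcal OC$. The scalar matrix $\iota_C$ is characteristic for this form, so
$$f(Q)\equiv uh\,|\Omega_1(C)|\equiv|\Omega_1(C)|\pmod4.$$
By (3.4), $(w,w)$ modulo 4 depends only on $D$. ∎

*Proof of Theorem B.* By Külshammer's theorem on normal defect groups, $B'$ is Morita equivalent to a twisted group algebra $\mathcal O_\alpha[D\rtimes I]$, where $|I|$ is odd and $\alpha$ is inflated from $I$. Its height zero characters are the irreducible characters of $\mathcal O_\alpha[D/D'\rtimes I]$. Their degrees are odd, and their squares add up to $|D:D'||I|$. Since $4\mid|D:D'|$, (Q3) gives
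$$k_0(B)\equiv|D:D'|=k_0(\mathcal OD)\pmod8.$$

By (3.1), $m(B)\equiv m(\mathcal OD)\pmod2$. By Lemmas 3.1 and 3.2, $r(B)\equiv r(\mathcal OD)\pmod2$. Now (3.2) gives $\kappa(B)\equiv\kappa(\mathcal OD)=|D:\Phi(D)|\pmod4$. ∎

Together with (Q1), this proves Theorem A for $p=2$. **From now on $p=3$.**

## 4. Groups of Lie type

Let $\mathbf H$ be a simple, simply connected algebraic group with a Frobenius endomorphism $F$ over $\mathbb F_q$. Put $H=\mathbf H^F$ and $Y=Z(H)_3$. Let $H\le\widetilde H$ come from a regular embedding, and let $H^*$ be the dual group. Write $\mathcal E(H,3')$ for the union of the Lusztig series $\mathcal E(H,s)$ with $s$ a $3'$-element.

**Lemma 4.1.** *Let $\chi\in\mathcal E(H,x)$, where the 3-part $x_3$ has order at most 3. Then $\chi^\sigma$ is $\widetilde H$-conjugate to $\chi$. If $x_3=1$ or $Y=1$, then $\chi^\sigma=\chi$.*

*Proof.* Let $\widetilde\chi\in\mathrm{Irr}(\widetilde H)$ lie over $\chi$, with Jordan label $(\widetilde x,\nu)$. By the Galois equivariance of Jordan decomposition [SV], $\widetilde\chi^\sigma$ has label $(\widetilde xz,\nu^\sigma)$, where $z=\widetilde x_3^{\,3}$ is central. Unipotent characters are $\sigma$-fixed, by the description of their character fields in [Ge]. Hence $\widetilde\chi^\sigma=\hat z\widetilde\chi$ for a linear character $\hat z$ of $\widetilde H/H$. This proves the first claim.

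The length of the $\widetilde H$-orbit of $\chi$ divides $|(C_{\mathbf H^*}(x)/C^\circ_{\mathbf H^*}(x))^F|$. This number is prime to 3 if $x_3=1$ or $Y=1$. Then $\sigma$ fixes a member of the orbit, and therefore all its members. ∎

For the rest of this section assume $3\nmid q$. For a block $b$ of $H$, or of a Levi subgroup, let $\Omega(b)$ be the set of its height zero characters lying in Lusztig series of $3'$-elements. For blocks of $H$, these characters are $\sigma$-fixed and trivial on $Y$.

**Proposition 4.2.** *Let $b$ be a block of $H$ with defect group $D$. Then:*

(a) $\Omega(b)\neq\varnothing$.

*If $D$ is nonabelian, then also:*

(b) *$3$ divides $|\Omega(b)|$.*

(c) *Either some $\chi\in\mathrm{Irr}_0(b)^\sigma\setminus\Omega(b)$ is trivial on $Y$, or $\mathbf H$ has type $E_8$ and $\Omega(b)$ contains four unipotent characters.*

By [CE, 9.12], there is a semisimple $3'$-element $s$ such that $\mathrm{Irr}(b)$ meets $\mathcal E(H,s)$ and lies in $\mathcal E_3(H,s)=\bigcup_t\mathcal E(H,st)$. Here $t$ runs over the 3-elements of $C_{H^*}(s)$. So (a) follows from (Q2) when $D$ is abelian. We now assume that $D$ is nonabelian.

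### 4.1. A criterion for height zero

Call a $b$-Brauer pair $(Q,e)$ a *Levi pair* if:

* $Q$ is abelian and is the defect group of $e$;
* $\mathbf L=C^\circ_{\mathbf H}(Q)$ is a Levi subgroup, and $C_H(Q)=L:=\mathbf L^F$.

Suppose such a pair is given. After conjugation, $Q<D$ and $i_Q$ lies in $e$, where $i$ is a source idempotent of $b$. Also $Y<Q$, since $Q=Y$ would force $b=e$.

By [Na, 9.12], $\mathrm{Irr}(e)=\{\lambda_\eta:\eta\in\mathrm{Irr}(Q)\}$, where $\lambda_\eta$ lies over $\eta$. These characters agree on 3-regular elements. Their sum $\Pi$ is the only projective indecomposable character of $e$. Exactly one of them, $\lambda_1$, lies in $\mathcal E(L,3')$.

Let $R_\eta$ be the $b$-part of the Lusztig induced character $R_L^H(\lambda_\eta)$, and put $R=\sum_\eta R_\eta$. The standard properties of Lusztig induction [DM] give the following.

* The $R_\eta$ agree on 3-regular elements, and $R$ vanishes on 3-singular elements.
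* $R_\eta^\sigma=R_{\eta^\sigma}$, and the constituents of $R_\eta$ lie over $\eta|_Y$.
* $R_1$ is the part of $R$ lying in $\mathcal E(H,3')$.

We claim that, for some integer $c$ prime to 3,
$$\langle\chi,R\rangle\equiv c\,d(\chi)\pmod3\qquad\text{for all }\chi\in\mathbb Z\mathrm{Irr}(b).\tag{4.1}$$

Let $y\in L$ be 3-regular, let $z\in Q$, and put $C=C^\circ_{\mathbf H}(z)^F$. The character formula [DM, 12.2] gives the middle equality in
$${}^*R_L^H\chi(y)\equiv{}^*R_L^H\chi(zy)={}^*R_L^C(\chi|_C)(zy)\equiv{}^*R_L^C(\chi|_C)(y)\pmod{\mathfrak p}.$$
Repeating this inside $C$ with further elements of $Q$, we reach $L$ and obtain ${}^*R_L^H\chi(y)\equiv\chi(y)$. Irreducible Brauer characters are linearly independent modulo $\mathfrak p$. Hence $\langle\chi,R\rangle\equiv\langle\chi|_L,\Pi\rangle\pmod3$.

If $\mathcal OLi_Q$ affords $h\Pi$, then $\chi(i_Q)=h\langle\chi|_L,\Pi\rangle$. Lemma 2.1 shows that $3\nmid h$ and proves (4.1).

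It follows that
$$|\Omega(b)|\equiv\langle R_1,R_1\rangle=\langle R_1,R\rangle\equiv c\,d(R_1)\pmod3.$$
Since $|Q|R_1(1)=R(1)$ is divisible by $|H|_3$, the integer $d(R_1)$ is divisible by $|D:Q|$. **So (b) holds whenever a Levi pair exists.**

Next consider the condition

$(*)$ some virtual projective character $\Gamma$ has $\langle\Gamma,R_1\rangle\not\equiv0\pmod3$.

**Condition $(*)$ implies (a) and (c).** Part (a) is immediate from (4.1). For (c), let $\Psi$ be the sum of the $R_\eta$ with $1\ne\eta\in\mathrm{Irr}(Q/Y)$. This is the part of $R$ consisting of characters trivial on $Y$ and outside $\mathcal E(H,3')$. We have
$$\langle\Gamma,\Psi\rangle=(|Q:Y|-1)\langle\Gamma,R_1\rangle\not\equiv0\pmod3.$$
Both $\Gamma$ and $\Psi$ are $\sigma$-invariant. So some $\sigma$-fixed irreducible character has multiplicity prime to 3 in $\Psi$. It has height zero by (4.1).

**Condition $(*)$ holds if $b$ contains a regular character $\chi\in\mathcal E(H,s)$.** Indeed, $\chi(1)_3=|H^*:C_{H^*}(s)|_3$ divides all degrees in $\mathcal E_3(H,s)$, so $\chi$ has height zero. Let $\Gamma$ be a Gelfand–Graev character containing $\chi$. It is projective, and its part in $\mathcal E(H,s)$ is exactly $\chi$ [DM, 14.49]. Thus $\langle\Gamma,R_1\rangle=\langle\chi,R\rangle\not\equiv0\pmod3$.

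### 4.2. Types A, B, C and D, including ${}^3D_4$

Let $Q$ be a maximal abelian normal subgroup of $D$. Then $C_D(Q)=Q$, so the block $e$ containing $i_Q$ has defect group $Q$.

The prime 3 is good for $\mathbf H$. Hence the centralizer of a 3-element is connected, by Steinberg's theorem, and is a Levi subgroup [CE, 13.16]. Its derived group is again simply connected. Iterating, $C_{\mathbf H}(Q)$ is a Levi subgroup. So $(Q,e)$ is a Levi pair, and it remains to check $(*)$.

Suppose $Y=1$. By Geck and Hiss [CE, 14.4], $\mathrm{Irr}(b)\cap\mathcal E(H,s)$ is a basic set for $b$. It therefore contains a character $\chi$ of height zero. The virtual projective character dual to $\chi$ with respect to this basis satisfies $(*)$, by (4.1).

Suppose $Y\ne1$. Then $H=\mathrm{SL}_n^\varepsilon(q)$ with $3\mid(n,q-\varepsilon)$. By [FS], each set $\mathcal E_3(\mathrm{GL}_n^\varepsilon(q),\widetilde s)$ is a single block. So some $\mathrm{GL}_n^\varepsilon(q)$-conjugate of $b$ contains a regular character in $\mathcal E(H,s)$. Hence $b$ does too.

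### 4.3. Quasi-isolated blocks of exceptional type

Let $\mathbf H$ have type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. Suppose $s$ is quasi-isolated, that is, $C_{\mathbf H^*}(s)$ lies in no proper Levi subgroup. These blocks are classified in [En, Theorem A and §3] for $s=1$, and in [KM, Theorems 1.2 and 1.4, §§3–6] for $s\ne1$. For nonabelian $D$ the classification gives the following.

There is a Levi pair $(Q,e)$ with $Q=Z(\mathbf L)^F_3$ and $\lambda_1\in\mathcal E(L,s)$. With $W=N_H(\mathbf L,\lambda_1)/L$,
$$R_L^H(\lambda_1)=\sum_{\phi\in\mathrm{Irr}(W)}\pm\phi(1)\chi_\phi\tag{4.2}$$
for distinct $\chi_\phi\in\mathrm{Irr}(b)$. Moreover $Q=D\cap L\trianglelefteq D$, and $D/Q$ is a Sylow 3-subgroup of $W$. Either $C^\circ_{\mathbf L^*}(s)$ is a torus, or $[\mathbf L,\mathbf L]$ has type $D_4$ and we are in one of these cases:

| $\mathbf H$ | type of $C^\circ_{\mathbf H^*}(s)$ | type of $W$ |
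|---|---|---|
| $E_6$ | $E_6$ | $A_2$ |
| $E_7$ | $E_7$ | $B_3$ |
| $E_7$ | $E_6$ | $A_2.2$ |
| $E_8$ | $D_8$ | $B_4$ |
| $E_8$ | $E_7A_1$ | $B_3\times A_1$ |
| $E_8$ | $D_5A_3$ | $A_1\times A_3$ |
| $E_8$ | $E_8$ | $F_4$ |

Parts (a) and (b) follow from (4.2) and §4.1. We prove (c).

If $C^\circ_{\mathbf L^*}(s)$ is a torus, the conjugates of $\lambda_1$ under diagonal automorphisms add up to a Deligne–Lusztig character $\pm R_T^L(\theta)$. Now $R_T^H(\theta)$ has scalar product $\pm1$ with a Gelfand–Graev character. So $R_L^H(\lambda_1)$ has a regular constituent, and $(*)$ holds.

In the last row of the table, the four linear characters of $W$ give four unipotent characters in $\Omega(b)$.

In the other rows $|W|_3=3$. The centre of $[\mathbf L,\mathbf L]$ is a 2-group, so $Q$ maps isomorphically onto the Sylow 3-subgroup of $L/[\mathbf L,\mathbf L]^F$. Thus $\lambda_\eta=\hat t\lambda_1$, where $t\in Z(\mathbf L^*)^F$ has the same order as $\eta$. Hence $R_\eta\in\mathbb Z\mathcal E(H,st)$.

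Let $\mathcal S$ be the set of elements of order 3 in $\mathrm{Irr}(Q/Y)$, so that $|\mathcal S|\equiv-1\pmod3$. Put $\Psi=\sum_{\eta\in\mathcal S}R_\eta$. It has no constituent in common with $R-\Psi$. Therefore
$$\langle\Psi,\Psi\rangle=\langle\Psi,R\rangle=|\mathcal S|\langle R_1,R\rangle=|\mathcal S||W|\not\equiv0\pmod9.$$
So some irreducible $\chi$ has multiplicity prime to 3 in $\Psi$. It has height zero, is trivial on $Y$, and is not in $\Omega(b)$. By Lemma 4.1 it is $\sigma$-fixed, except possibly in the first row with $Y=Z(\mathbf H)$ of order 3.

In that case we compare values. Let $g\in H$ have 3-part $u$, so that $\chi^\sigma(g)=\chi(u^3g)$. Both $\chi$ and $\chi^\sigma$ vanish at $g$ unless $u$ is conjugate into $D$, so assume $u\in D$.

* If $u\in Y$, then $\chi^\sigma(g)=\chi(g)$.
* If $u\in D\setminus Q$, then $u$ acts with order 3 on the two-dimensional torus $Z^\circ(\mathbf L)$, which contains $Q$. Such an automorphism has exactly three fixed points, so they form $Y$. Thus $u^3\in Y$ and $\chi^\sigma(g)=\chi(g)$.
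* If $u\in Q\setminus Y$, then $\mathbf C=C_{\mathbf H}(u)$ is a proper connected reductive subgroup containing $\mathbf L$. Its root system is $D_4$ or $D_5$. So $Z(\mathbf C)/Z^\circ(\mathbf C)$ is a 2-group, and $Z(\mathbf H)\le Z^\circ(\mathbf C)\le C^\circ_{\mathbf H}(g)$. By Lang's theorem, the $H$-class of $g$ is $\widetilde H$-stable. Lemma 4.1 now gives $\chi^\sigma(g)=\chi(g)$.

This proves (c).

### 4.4. The remaining blocks of exceptional type

Let $\mathbf M^*$ be the smallest Levi subgroup containing $C_{\mathbf H^*}(s)$. It is now proper. Let $\mathbf M\le\mathbf H$ be dual to it, and put $M=\mathbf M^F$.

By [BR], $\pm R_M^H$ maps the irreducible characters of some block $\beta$ of $M$ bijectively onto $\mathrm{Irr}(b)$. This bijection commutes with $\sigma$, preserves heights and underlying characters of $Y$, and maps $\Omega(\beta)$ onto $\Omega(b)$. The defect groups of $\beta$ are nonabelian [KM, Theorem 1.3]. So it suffices to prove (a), (b) and the first alternative of (c) for $\beta$.

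Write $M_0=[\mathbf M,\mathbf M]^F=\prod_jH_j$, where each $H_j$ comes from a simple, simply connected group not of type $E_8$. Let $\beta$ cover $\beta_0=\bigotimes_jb_j$. The blocks $b_j$ are quasi-isolated, so the proposition holds for them.

*Some $b_j$ has nonabelian defect groups.* If $3\nmid|Z(M_0)|$, then $M_0\times Z^\circ(\mathbf M)^F_3$ has $3'$-index in $M$, and the claim follows. Otherwise $3\mid|Z(H_j)|$ for some $j$, and there are two cases.

* $H_j=\mathrm{SL}_n^\varepsilon(q_j)$ with $3\mid(n,q_j-\varepsilon)$. A quasi-isolated element of $3'$-order $m$ in $\mathrm{PGL}_n$ has all eigenvalue multiplicities equal to $n/m$ [Bo, §5], which is a multiple of 3. By [FS], a covering block of $\mathrm{GL}_n^\varepsilon(q_j)$ has as defect group a Sylow subgroup of the centralizer of its semisimple label. The intersection of this group with $H_j$ is nonabelian.
* $H_j=E_6^\varepsilon(q_j)$ with $3\mid q_j-\varepsilon$. By [En] and [KM], every quasi-isolated 3-block has $W$ of type $E_6$, $A_2$ or $A_5\times A_1$, and has nonabelian defect groups.

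Consequently $\prod_j\Omega(b_j)$ is nonempty, and its size is divisible by 3. The same holds for the union $\Theta$ of its $M_1$-conjugates, where $M_1/M_0$ is the Hall $3'$-subgroup of the abelian group $M/M_0$.

The characters of $M/M_1$ are the $\hat t$ with $t\in Z(\mathbf M^*)^F_3$. Multiplication by $\hat t\ne1$ moves every member of $\mathcal E(M,3')$ out of that set. So restriction is a bijection from $\mathcal E(M,3')$ onto the set of irreducible characters of $M_1$ lying over $\mathcal E(M_0,3')$.

In particular, $\beta$ covers an $M$-stable block $\beta_1$ of $M_1$. It is the only block covering $\beta_1$, since $M/M_1$ is a 3-group. Restriction therefore maps $\Omega(\beta)$ bijectively onto $\mathrm{Irr}(\beta_1\mid\Theta)$. This gives (a), and Lemma 2.3(b) gives (b).

For (c), suppose first that $3\mid|M:M_0Y|$. Then multiply a member of $\Omega(\beta)$ by a linear character of $M/M_0Y$ of order 3.

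Otherwise $M=M_1Y$. Choose $\theta=\bigotimes\theta_j$, with one $\theta_j$ given by (c) for $b_j$ and the others in $\Omega(b_j)$. Any $\psi\in\mathrm{Irr}(\beta_1\mid\theta)$ is $\sigma$-fixed, has height zero, and is trivial on $Y\cap M_1=Y\cap M_0$. Its extension to $M$ that is trivial on $Y$ satisfies (c).

This completes the proof of Proposition 4.2. ∎

## 5. Quasisimple groups

**Proposition 5.1.** *Let $X$ be quasisimple with $3\nmid|Z(X)|$, and let $b$ be a block of $X$ with nonabelian defect group $D$. Let $\mathrm{Inn}(X)\le A\le\mathrm{Aut}(X)_b$ with $3\nmid|A:\mathrm{Inn}(X)|$. Then one of the following holds.*

1. *$A$ has at least four orbits on $\mathrm{Irr}_0(b)^\sigma$.*
2. *$|A:\mathrm{Inn}(X)|\le2$, the group $X/Z(X)$ is alternating or sporadic, and all characters of $b$ are $\sigma$-fixed.*
3. *$|A:\mathrm{Inn}(X)|\le2$, $D\in\mathrm{Syl}_3(X)$, and $b$ is the only block of maximal defect over its character of $Z(X)$.*

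*Proof.* If $b$ is principal, (1) holds by (Q1). So assume it is not, and put $S=X/Z(X)$. We use the classification of finite simple groups, with the standard data in [At] and [GLS].

*Alternating and sporadic groups.* If $S=\mathfrak A_n$ then $n\ge9$. So $|\mathrm{Out}(S)|\le2$ in all cases. The character values of $\mathfrak A_n$ and $2.\mathfrak A_n$ lie in composites of quadratic fields, so they are $\sigma$-fixed. By [At], the only irreducible characters of sporadic groups and their $3'$-covers moved by $\sigma$ are the three of degree 1920 of $J_3$. These lie in the principal block. Thus (2) holds.

*Lie type in characteristic 3.* Here $X$ is a quotient of the simply connected group $H$. The blocks of $H$ of positive defect have full defect and correspond to the characters $\zeta$ of $Z(H)$ [CE, 6.18]. So $Z(H)\ne1$, and $H\neq\mathrm{SL}_2(q)$ because $D$ is nonabelian. Hence either $H$ has relative rank at least 3, or it is $\mathrm{Sp}_4(q)$, $\mathrm{SU}_4(q)$ or $\mathrm{SU}_5(q)$.

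All characters of $H$ are $\sigma$-fixed by Lemma 4.1. By (Q7), it suffices to find four orbits of $3'$-degree characters of the Borel subgroup $N_H(D)$ over $\zeta$.

For each set $J$ of simple relative roots, choose a linear character of $D$ that is nontrivial exactly on the root subgroups in $J$. Choose an irreducible character of $N_H(D)$ over it and over $\zeta$. This has $3'$-degree, and its orbit determines $J$ up to diagram symmetries induced by automorphisms. In rank at least 3 there are at least four values of $|J|$. In the three cases of rank 2, no automorphism interchanges the two simple roots. Thus (1) holds.

*The groups ${}^2F_4(2^{2n+1})'$.* The centralizer of an element of order 3 is $\mathrm{SU}_3(2^{2n+1})$, or $3^{1+2}{:}4$ in the Tits group. Nonprincipal 3-blocks of these groups have abelian defect groups. Brauer's third main theorem, applied to an element of order 3 in $Z(D)$, shows that this case does not occur. Suzuki groups have order prime to 3.

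*Quotients of a group $H$ as in §4, with $3\nmid q$.* Let $b_H$ be the block of $H$ dominating $b$. Its defect groups are nonabelian, and $\mathrm{Irr}_0(b)$ is the set of members of $\mathrm{Irr}_0(b_H)$ trivial on $Y$. Apply Proposition 4.2.

In the second alternative of (c), (1) holds because automorphisms of $E_8(q)$ fix all unipotent characters [Ma, Theorem 2.5]. Otherwise $\Omega(b_H)$ and its complement in $\mathrm{Irr}_0(b)^\sigma$ are nonempty $A$-stable sets. Both have size divisible by 3, by (b) and (Q1). All $A$-orbits have $3'$-length, so each set contains at least two orbits. Thus (1) holds.

*Exceptional covers.* Since $D$ is nonabelian, the remaining groups $S$ are
$$G_2(4),\quad \mathrm{Sp}_6(2),\quad \Omega_8^+(2),\quad \mathrm{PSU}_6(2),\quad F_4(2),\quad {}^2E_6(2).$$
Each has $|\mathrm{Out}(S)|_{3'}\le2$. We show that $C_X(D)=Z(D)\times Z(X)$. Every block of $DC_X(D)$ is then $N_X(D)$-stable, and the extended first main theorem gives (3).

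Choose $z\in D'\cap Z(D)$ of order 3, and let $C$ be the centralizer of its image in $S$. For $G_2(4)$, the group $D$ is a Sylow subgroup of order 27, and it is self-centralizing in $C=\mathrm{SL}_3(4)$.

In the other five groups, the centralizer of an element of order 3 is either a $\{2,3\}$-group with trivial $O_2$, or one of
$$3\times\mathfrak S_6,\quad 3\times\mathrm{SU}_4(2),\quad 3\times\mathrm{Sp}_6(2),\quad 3\times\mathrm{PSU}_6(2),\quad (3\times\Omega_8^+(2)).3.$$
The displayed groups are excluded because $z\in C'$. So $F^*(C)=O_3(C)$, and every block of $C_X(z)$ has full defect. One of these blocks has defect group $D$. Hence $D\ge O_3(C_X(z))$, and $C_X(D)=Z(D)\times Z(X)$. ∎

## 6. Proof of Theorem A for $p=3$

By (Q1) and Lemma 2.2, $\kappa$ is a positive multiple of 3 for every block of positive defect. We must exclude $\kappa(B)=3$ with $D$ noncyclic. Take such a block $B$ of a group $G$ with $|G:Z|$ minimal, where $Z=O_{3'}(Z(G))$.

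**Step 1. $D$ is nonabelian.**

Suppose $D$ is abelian, with inertial quotient $I$. The automorphism $\sigma$ sends the column $(u,\varphi)$ of the generalized decomposition matrix of $B$ to the column $(u^4,\varphi)$. The $3'$-group $I$ controls fusion in $D$, so a column is fixed exactly when $u^3=1$. Brauer's permutation lemma and (Q2) give
$$\kappa(B)=\sum_u l(b_u).$$
Here $u$ runs over the $I$-orbits on $\Omega_1(D)$, and $(u,b_u)$ is the corresponding subsection.

The same formula holds for $B'$, with each $b_u$ replaced by its Brauer correspondent. By (Q5), $\kappa(B')=\kappa(B)=3$. This contradicts (Q1).

**Step 2. $O_3(G)=1$.**

Let $N$ be a minimal normal 3-subgroup. Then $N<D$, and $B$ dominates a block $\overline B$ of $G/N$ with defect group $D/N$ [Na, 9.9]. Since $\mathrm{Irr}_0(\overline B)^\sigma\subseteq\mathrm{Irr}_0(B)^\sigma$, these sets are equal. By minimality $D/N$ is cyclic, so $N\not\le\Phi(D)$.

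Apply Lemma 2.2 to a character of $D/\Phi(D)$ that is nontrivial on $N$. We obtain a member of $\mathrm{Irr}_0(B)^\sigma$ that is nontrivial on $N$, a contradiction.

**Step 3. Normal subgroups.**

By the Fong–Reynolds correspondence and minimality, every block of a normal subgroup $N$ covered by $B$ is $G$-stable. It has defect group $D\cap N$.

Suppose this block is nilpotent. Then so is the block of $NZ$ covered by $B$. By [KP], $B$ is Morita equivalent over $\mathcal O$ to a block with isomorphic defect group of a central $3'$-extension of a group of order $|G:NZ||D\cap N|$. Minimality forces $NZ=(D\cap N)\times Z$. Step 2 then gives $N\le Z$.

Hence $F^*(G)=EZ$ and $C_G(E)=Z$, where $E=X_1\cdots X_t$ is the product of the components. Let $B$ cover the block $b$ of $E$, and let $b$ cover $b_j$ in $X_j$. Each $b_j$ is non-nilpotent, as we see by taking for $N$ the normal closure of $X_j$.

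**Step 4. $3\nmid|G:DE|$.**

Put $Q=D\cap E$ and $N=EC_G(Q)$. The Frattini argument gives $N\trianglelefteq G$. Each $Q\cap X_j$ is noncentral in $X_j$, so $C_G(Q)$ normalizes each component. By the Schreier conjecture, $N/E$ is solvable.

All covered blocks are $G$-stable. So $D$ covers each chief factor of $G$ of 3-power order between $E$ and $N$ [Na, 9.17]. Thus $3\nmid|N:(D\cap N)E|$.

Also $C_G(D\cap N)\le N$. So $B$ is the only block covering its block of $N$ [Na, 9.19 and 9.20]. By [Na, 9.17] again, $3\nmid|G:DN|$.

**Step 5. $D\le E$.**

Suppose not. Let $\hat b$ be the unique block of $DE$ covering $b$. It has defect group $D$. It is non-nilpotent, because $b$ is non-nilpotent and $DE/E$ is a 3-group. Its height zero characters restrict irreducibly to $E$.

Let $\Theta$ be the set of restrictions of members of $\mathrm{Irr}_0(\hat b)^\sigma$. By Gallagher's theorem,
$$\kappa(\hat b)=|\Theta|\,|D:Q\Phi(D)|.$$
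The focal subgroup of $\hat b$ lies in $D\cap(DE)'\le QD'$. So Lemma 2.4 shows that $|\Theta|$ is a positive multiple of 3.

By Step 4, the orbits of $N_G(DE)$ on $\Theta$ have $3'$-length, so there are at least two of them. The members of $\Theta$ are fixed by the Sylow subgroup $DE/E$ of $G/E$. By Sylow's theorem, two of them are $G$-conjugate only if they are $N_G(DE)$-conjugate. Hence $\Theta$ meets at least two $G$-orbits.

Put $H=DEC_G(D)$, and choose a block $\beta$ of $H$ with defect group $D$ and $\beta^G=B$. It covers $b$, and therefore $\hat b$. The subgroup $DE$ is normal of $3'$-index in $H$. So each $\theta\in\Theta$ lies under a member of $\mathrm{Irr}_0(\beta)^\sigma$, and by Lemma 2.2 under a member of $\mathrm{Irr}_0(B)^\sigma$.

By Lemma 2.3(a), at least three members of $\mathrm{Irr}_0(B)^\sigma$ lie over each of the two $G$-orbits. Thus $\kappa(B)\ge6$, a contradiction.

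**Step 6. $E$ is quasisimple.**

Now $3\nmid|G:E|$. Therefore $G$ has at most three orbits on
$$\mathrm{Irr}_0(b)^\sigma=\prod_j\mathrm{Irr}_0(b_j)^\sigma.$$
Colour each member of the disjoint union $\bigsqcup_j\mathrm{Irr}_0(b_j)^\sigma$ by its $G$-orbit. The multiset of colours of a tuple is invariant under $G$.

Each factor has size divisible by 3, and its $N_G(X_j)$-orbits have $3'$-length. So each factor carries at least two colours. If $G$ is intransitive on the components, this gives at least four multisets, a contradiction.

So $G$ is transitive, and by Step 1 each $b_j$ has nonabelian defect groups. Suppose $t\ge2$. Then $\kappa(b_1)\ge6$ by minimality, so each case of Proposition 5.1 gives at least three colours. This yields at least six multisets, again a contradiction.

**Step 7. Conclusion.**

Apply Proposition 5.1 to $X=E$ and the automorphisms induced by $G$. Case (1) is impossible by Step 6. So $|G:EZ|\le2$.

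In case (2) we have $k_0(B)=\kappa(B)=3$. The inductive Alperin–McKay condition at 3 holds for alternating groups [Sp] and for sporadic groups [Br]. By [NS, Theorem 6.1] and the Clifford theory of [NS, §4], there is a proper subgroup of $G$ containing $N_G(D)$ that has a block $B_1$ with defect group $D$ and $k_0(B_1)=k_0(B)$. Then $\kappa(B_1)=3$, contradicting minimality.

In case (3), let $\nu\in\mathrm{Irr}(Z)$ lie under $B$, and let $B$ cover the block $b_\nu$ of $EZ$. If two blocks of $G$ cover $b_\nu$, then $|G:EZ|=2$ and restriction is a bijection $\mathrm{Irr}(B)\to\mathrm{Irr}(b_\nu)$. This contradicts minimality. So $B$ is the only block covering $b_\nu$, and (3) gives
$$\mathrm{Irr}_0(B)=\mathrm{Irr}_{3'}(G\mid\nu).$$

Characters of $Z$ with the same kernel are Galois conjugate. So, in both $G$ and $N_G(D)$, the number of $\sigma$-fixed $3'$-degree characters over $\mu\in\mathrm{Irr}(Z)$ depends only on $\ker\mu$. Apply (Q6) to $G/Z_1$ for all $Z_1\le Z$, and use Möbius inversion. This gives
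$$|\mathrm{Irr}_{3'}(N_G(D)\mid\nu)^\sigma|=|\mathrm{Irr}_{3'}(G\mid\nu)^\sigma|=3.$$
But any block of $N_G(D)$ over $\nu$ has the noncyclic normal defect group $D$. By (Q1) it contains at least six such characters. This contradiction proves Theorem A. ∎

*Proof of Corollary C.* If $k_0(B)=3$, then $D\ne1$ and $\kappa(B)=3$. So $D$ is cyclic by Theorem A. For cyclic $D\ne1$ we have $k_0(B)=e+(|D|-1)/e$ with $e\in\{1,2\}$. This equals 3 exactly when $|D|=3$. ∎
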